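\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem*{result}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\step}[2]{\smallbreak\noindent\textbf{Step #1: #2.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HQ}{\mathbb{H}}
\newcommand{\Proj}{\mathrm{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\qs}{\mathcal{Q}}
\newcommand{\qD}{\mathfrak{D}}
\newcommand{\cx}{^{\scriptscriptstyle\C}}
\newcommand{\Sc}{S\cx}
\newcommand{\tp}{\otimes}
\newcommand{\sub}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\abrack}[1]{[\mkern-3mu[#1]\mkern-3mu]}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

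\begin{document}
\title[Osculation and the quaternionic Feix--Kaledin construction]
{Osculation by the flat model\\ and the quaternionic Feix--Kaledin construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real-analytic c-projective manifold $S$ of type $(1,1)$, together with a line
bundle with connection of type $(1,1)$, determines a quaternionic manifold $M$
with a circle action fixing $S$. We give a short proof of this theorem of
A.~Bor\'owka and D.~Calderbank~\cite{BC}. In suitable coordinates, the map
which glues their twistor space differs from the transition function of
$\C\Proj^{2n+1}$ only by terms of order three. A comparison of Laurent
coefficients then gives a chart of $M$, at each point of $S$, in which $S$ and
the action are linear and the quaternionic structure is constant to first
order. The geometry induced on $S$ can be read off from this chart.
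\end{abstract}
\maketitle

\section*{Introduction}

B.~Feix~\cite{Feix,Feix2} and D.~Kaledin~\cite{Kal} proved that a real-analytic
K\"ahler metric on $S$ extends to a hyperk\"ahler metric near the zero section
of $T^*S$, and that a real-analytic torsion-free complex connection with
curvature of type $(1,1)$ similarly gives a hypercomplex structure near the
zero section of $TS$. A.~Bor\'owka and D.~Calderbank~\cite[Theorem~3]{BC} (see
also~\cite{BorPhD}) found the quaternionic version of these results. They start
from a c-projective structure on $S$ and a twisting line bundle, and glue open
subsets of two vector bundles to form a complex manifold $Z$. Their theorem
says that $Z$ is the twistor space of a quaternionic manifold $M$ with a circle
action, whose fixed set contains $S$ with its given c-projective structure.
It is the basis of later work on symmetries, metrics and compatible complex
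structures~\cite{BW,BorQK,BorCQ}.

The proof in~\cite{BC} treats $Z$ as a blow-down of a $\C\Proj^1$-bundle, and
computes the normal bundles of the fibres by splitting them along two families
of submanifolds. It then passes to the complexification $M\cx$ and the tensor
decomposition of its tangent bundle. To recover the c-projective structure, it
shows that the $\alpha$-submanifolds of $M\cx$ carry flat projective structures
compatible with all quaternionic connections, and that the leaves of the
complexification of $S$ are projective submanifolds of these.

Here we replace all these arguments by one observation: \emph{along the twistor
line of any point of $S$, the manifold $Z$ agrees with $\C\Proj^{2n+1}$ to
second order}. This follows from the uniqueness of solutions of a linear
differential equation with given initial values. The first order agreement
gives the normal bundle. The second order agreement shows that the quaternionic
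structure of $M$ agrees with that of $\HQ^n$ to first order, and this is all
that an induced connection can detect. No blow-ups, complexified quaternionic
geometry or $\alpha$-submanifolds are needed.

The definition of $Z$ is part of the statement, and is taken from~\cite{BC},
which follows Feix's method. Like~\cite{BC}, we quote the inverse twistor
construction and the formula for a change of quaternionic connection, but we
assume no result of that paper. Our coordinates on $S$ are analogous to
S.~Bochner's coordinates in K\"ahler geometry~\cite{Boch}. Finding twistor
lines from Laurent series goes back to R.~Penrose~\cite{Pen}, and the relation
between curvature and infinitesimal neighbourhoods of submanifolds is a theme
of M.~Eastwood and C.~LeBrun~\cite{EL}. For $n=1$, the normal bundle was
computed using coordinates in~\cite{Bor}.

Section~\ref{s:overview} describes the flat model and the construction, and
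states the result (Theorem~\ref{main}). Section~\ref{s:bg} checks, along
familiar lines, that $Z$ is well defined. The new argument is in
Section~\ref{s:detail}. In Section~\ref{s:app} we use it to settle a point left
open in~\cite{BorCQ}.

\section{Motivation and overview of the proof}\label{s:overview}

\subsection{C-projective and quaternionic structures}

Throughout, $(S,J)$ is a connected complex manifold of complex dimension $n$.
A \emph{c-projective structure} $\Pi_c$ on $S$ is a class of torsion-free
connections preserving $J$, taken modulo the addition of tensors
\[
\abrack{X,\gamma}^c(Y)=\tfrac12\bigl(\gamma(X)Y+\gamma(Y)X
-\gamma(JX)JY-\gamma(JY)JX\bigr),
\]
where $\gamma$ is a $1$-form. This expression equals $\gamma(X)Y+\gamma(Y)X$
when $X$ and $Y$ both have type $(1,0)$, and vanishes when they have opposite
types.

A \emph{quaternionic manifold} is a $4n$-manifold $M$ with a bundle
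$\qs\sub\End(TM)$, locally spanned by anticommuting almost complex structures
$J_1,J_2,J_3=J_1J_2$, which is preserved by some torsion-free connection; such
connections are called \emph{quaternionic}. (For $n=1$ one requires the
associated conformal structure to be self-dual.) We use the following standard
piece of linear algebra~\cite{AM,Sal}. The linear maps $\Gamma\colon
T_mM\to\End(T_mM)$ with $\Gamma_XY=\Gamma_YX$ and $[\Gamma_X,\qs_m]\sub\qs_m$
are exactly those given by
\begin{equation}\label{eq:quat}
\Gamma_XY=\tfrac12\Bigl(\gamma(X)Y+\gamma(Y)X
-\sum_{k=1}^3\bigl(\gamma(J_kX)J_kY+\gamma(J_kY)J_kX\bigr)\Bigr)
\end{equation}
for some $\gamma\in T_m^*M$.

An embedding of $S$ in $M$ is \emph{totally complex} if $J$ is the restriction
to $TS$ of a section of $\qs|_S$, and the nonzero elements of $\qs|_S$
anticommuting with this section map $TS$ onto a complement $NS$ of $TS$. We
say that $M$ \emph{induces} $\Pi_c$ if the projections of quaternionic
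connections onto $TS$ along $NS$ are precisely the members of $\Pi_c$.

\subsection{Twistor lines and the flat model}\label{s:model}

Let $Z$ be a complex manifold of dimension $2n+1$ with an antiholomorphic
involution $\rho$ without fixed points. A \emph{real twistor line} is a
$\rho$-invariant holomorphically embedded $\C\Proj^1$ with normal bundle
$\cO(1)\tp\C^{2n}$. The inverse twistor construction is due to
Penrose~\cite{Pen} and Atiyah--Hitchin--Singer~\cite{AHS} for $n=1$, and to
H.~Pedersen and Y.-S.~Poon~\cite{PP} in general.

\begin{result}
If $Z$ contains a real twistor line, then the real twistor lines $u_m$ form a
universal smooth family over a $4n$-manifold $M$, and the projection from
$F=\{(m,z):z\in u_m\}$ to $Z$ is a local diffeomorphism. Under the resulting
isomorphisms
\begin{equation}\label{eq:iso}
T_mM\to T_zZ/T_zu_m\qquad(z\in u_m),
\end{equation}
multiplication by $i$ pulls back to the $2$-sphere of complex structures in
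$\qs_m$, where $(M,\qs)$ is a quaternionic manifold. This identifies $F$, with
the complex structure pulled back from $Z$, with the twistor space of $M$.
\end{result}

The theorem is sometimes stated only when the lines fibre $Z$, but the general
case follows on replacing $Z$ by $F$. Indeed, by Kodaira's theorem~\cite{Kod},
$M$ is a manifold and $T_mM$ consists of the real sections of the normal
bundle. The zeros of such a section come in pairs, so a nonzero one has none,
and \eqref{eq:iso} is an isomorphism. As in~\cite{BC}, we call $Z$ itself the
twistor space of $M$. Automorphisms of $(Z,\rho)$ clearly act on $M$ preserving
$\qs$.

The model is $\C\Proj^{2n+1}$. Identify $\C^{2n}=\C^n\oplus\C^n$ with $\HQ^n$
using the antilinear map $j(\xi',\xi'')=(-\ol{\xi''},\ol{\xi'})$. A projective
line is covered by two affine charts $(\zeta,\xi)$ and
$(\tilde\zeta,\tilde\xi)$ with values in $\C\times\C^{2n}$, related by
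\begin{equation}\label{eq:model}
\tilde\zeta=1/\zeta,\qquad \tilde\xi=\xi/\zeta,
\end{equation}
and the real structure maps the first chart to the second by
\begin{equation}\label{eq:rho}
\rho\colon(\zeta,\xi)\mapsto(\tilde\zeta,\tilde\xi)=(-\bar\zeta,\,j\xi).
\end{equation}
The real lines near $\xi=0$ are given by $\xi=q+\zeta jq$, where $q\in\HQ^n$ is
an affine coordinate on $M=\HQ\Proj^n$. We shall see that these formulae hold
in the curved case too, up to errors of order three.

\subsection{The construction and the main theorem}\label{s:con}

Let $\Pi_c$ contain a real-analytic connection $D$, with curvature $R$ and
normalized Ricci tensor $r$, which is a real-analytic $T^*S$-valued
$1$-form~\cite{CEMN}. Then $\Pi_c$ has \emph{type $(1,1)$} if its Weyl and
Cotton--York curvatures
\[
W_{X,Y}=R_{X,Y}-\abrack{X,r_Y}^c+\abrack{Y,r_X}^c\qquad\text{and}\qquad d^Dr
\]
are $2$-forms of type $(1,1)$. We need no other property of $r$. For $n=1$ the
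condition is empty, and $r$ is supplied by a real-analytic M\"obius
structure~\cite{Cald}, which is then part of the data.

Let $\cL\to S$ be a complex line bundle with a real-analytic connection
$\nabla$ whose curvature has type $(1,1)$. Put $L=\cL\tp\cO_S(1)$, where
$\cO_S(1)^{\tp(n+1)}=\Lambda^nT^{1,0}S$; only $L$ has to exist globally. It is
a holomorphic line bundle, and we also write $D$ for the connection induced on
it by $\nabla$ and $D$. Bars denote conjugate manifolds and bundles.

\step1{Complexification} In holomorphic coordinates $x^1,\dots,x^n$, consider
the equation
\begin{equation}\label{eq:aff}
D_aD_b\ell+r_{ab}\,\ell=0\qquad(1\leq a,b\leq n)
\end{equation}
for sections of $L$, where $D_aD_b$ denotes the $(2,0)$ part of the second
covariant derivative. In a holomorphic frame it involves only $x$-derivatives,
and its coefficients are convergent power series in $(x,\bar x)$. Replace $\bar
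x$ by an independent variable $y$. By the identity theorem, this gives a
well-defined holomorphic equation along the leaves $y=\mathrm{const}$ of a
neighbourhood $\Sc$ of the diagonal in $S\times\ol S$. At first we choose $\Sc$
so that these leaves are contractible.

\step2{Affine sections} The solutions along a leaf are called \emph{affine
sections}. By Proposition~\ref{p:aff}, they form a holomorphic bundle
$\cA\to\ol S$ of rank $n+1$. Its conjugate $\ol\cA\to S$ consists of sections
of $\ol L$ along leaves $x=\mathrm{const}$. We keep these bundles when we
shrink $\Sc$, and from now on we take $\Sc$ invariant under $(x,y)\mapsto(\bar
y,\bar x)$. Set
\[
\cV=\Hom(\ol\cA,L)\to S,\qquad\text{so that}\qquad
\ol\cV=\Hom(\cA,\ol L)\to\ol S.
\]
Let $P\to\Sc$ be the bundle of isomorphisms $\lambda\colon\ol L_y\to L_x$.
Evaluation of sections defines holomorphic maps $\phi_+\colon P\to\cV$ and
$\phi_-\colon P\to\ol\cV$, which miss the zero sections:
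\[
\phi_+(x,y,\lambda)\colon\ol\cA_x\ni f\mapsto\lambda f(y),\qquad
\phi_-(x,y,\lambda)\colon\cA_y\ni g\mapsto\lambda^{-1}g(x).
\]

\step3{Gluing} Choose $\Sc$ so that $\phi_\pm$ are open embeddings, and choose
an open neighbourhood $U$ of the zero section of $\cV$, invariant under unit
scalars, with
\begin{equation}\label{eq:U}
\phi_+^{-1}(U)\cap\phi_-^{-1}(\ol U)=\varnothing,
\end{equation}
where $\ol U\sub\ol\cV$ is the conjugate set. Define $Z$ by gluing
$Z_+=U\cup\phi_+(P)$ to $Z_-=\ol U\cup\phi_-(P)$ along $P$.

\step4{Symmetries and canonical lines} Let $t\in S^1$ act by $t$ on $\cV$ and
$P$, and by $t^{-1}$ on $\ol\cV$. Let $\rho$ interchange $\cV$ and $\ol\cV$ by
$v\mapsto-\bar v$, and act on $P$ by $(x,y,\lambda)\mapsto(\bar y,\bar
x,-\bar\lambda^{-1})$. The maps $\phi_\pm$ are equivariant and
$\rho\circ\phi_\pm=\phi_\mp\circ\rho$, so $Z$ inherits a circle action and a
commuting involution $\rho$. For $s\in S$, let $K_s\sub\cV_s$ be the line
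spanned by $\phi_+(P_{(s,\bar s)})$. Then $K_s\sub Z_+$ and $\ol K_s\sub Z_-$
are glued by inversion to a $\rho$-invariant projective line $u_s$, which is
preserved by the circle.

\begin{thm}[Bor\'owka--Calderbank]\label{main}
Let $(S,\Pi_c)$ and $(\cL,\nabla)$ be real-analytic and of type $(1,1)$. Then
the choices in Step~\textup3 can be made, and for any such choices $Z$ is the
twistor space of a quaternionic $4n$-manifold $M$ with a quaternionic $S^1$
action. The lines $u_s$ embed $S$ in $M$ as a component of the fixed point set.
This embedding is totally complex and induces $\Pi_c$. Some neighbourhood of
$S$ in $M$ is $S^1$-equivariantly diffeomorphic to a neighbourhood of the zero
section in $T^{0,1}S\tp\ol L{}^*\tp L$, on which $S^1$ acts by scalars.
\end{thm}
\begin{proof}\leavevmode
\begin{itemize}
\item Proposition~\ref{p:Z} shows that the choices exist, that $Z$ is a complex
manifold, and that $\rho$ has no fixed points.
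\item Proposition~\ref{p:osc} shows that each $u_s$ is a real twistor line.
\end{itemize}
The inverse twistor construction therefore gives $M$ with its circle action.
The assertions about the embedding are Proposition~\ref{p:S}, and the last
assertion is Proposition~\ref{p:tube}.
\end{proof}

\begin{remark}
In~\cite[\S1.4]{BC}, the objects $L$, $\ol L$, $\cV$, $\ol\cV$, $\phi_+$,
$\phi_-$ are called $\cL_{1,0}$, $\cL_{0,1}$, $\cV^{0,1}$, $\cV^{1,0}$,
$\phi_{0,1}$, $\phi_{1,0}$, and $Z$ is the same manifold. The last bundle in
the theorem is written there as $TS\tp(\cL_{0,1}^*\tp\cL_{1,0})|_S$; the formula
for $TM\cx$ in~\cite[\S4.2]{BC} shows that $TS$ is to be read as $T^{0,1}S$ in
this product. For $\C\Proj^1\sub\HQ\Proj^1=S^4$, where $L=\cO(1)$, this gives
the correct degree $-2+1+1=0$.
\end{remark}

\section{Background on the gluing}\label{s:bg}

\subsection{Affine sections}

We first recall the classical integrability argument for~\eqref{eq:aff}
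(cf.~\cite{BEG,BC}).

\begin{prop}\label{p:aff}
Any $1$-jet of a section of $L$ at a point of a leaf extends to a unique affine
section along that leaf, depending holomorphically on the leaf and the jet.
Thus $\cA$ is a holomorphic bundle of rank $n+1$, and $\cA_{\bar s}\cong
J^1_sL$.
\end{prop}
\begin{proof}
Affine sections correspond, via $\alpha_d=D_d\ell$, to parallel sections of the
leafwise connection
\[
\cD_a(\ell,\alpha_d)=(D_a\ell-\alpha_a,\;D_a\alpha_d+r_{ad}\ell).
\]
The type $(1,1)$ condition gives $D_ar_{bd}=D_br_{ad}$ and
\[
R_{ab}{}^c{}_d=(r_{ba}-r_{ab})\delta^c_d+r_{bd}\delta^c_a-r_{ad}\delta^c_b.
\]
The trace over $c,d$ is $(n+1)(r_{ba}-r_{ab})$, and $\nabla$ has no $(2,0)$
curvature. Hence $[D_a,D_b]\ell=(r_{ba}-r_{ab})\ell$ and
$[D_a,D_b]\alpha_d=r_{ad}\alpha_b-r_{bd}\alpha_a$. So both components
\begin{gather*}
[D_a,D_b]\ell+(r_{ab}-r_{ba})\ell,\\
[D_a,D_b]\alpha_d-r_{ad}\alpha_b+r_{bd}\alpha_a+(D_ar_{bd}-D_br_{ad})\ell
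\end{gather*}
of the curvature of $\cD$ vanish on the diagonal, and hence on $\Sc$. Now apply
the Frobenius theorem with holomorphic parameter $y$.
\end{proof}

\subsection{The glued manifold}

We shall twice use the following form of the inverse function
theorem~\cite[Ch.~1, \S8]{GP}:
\begin{itemize}
\item[$(*)$] a smooth map which embeds a submanifold, and is a local
diffeomorphism at each point of it, is an open embedding on a neighbourhood of
that submanifold.
\end{itemize}

\begin{prop}\label{p:Z}
The choices in Step~\textup3 can be made. For any such choices, $Z$ is a
Hausdorff complex manifold, the circle acts holomorphically, and $\rho$ is
antiholomorphic without fixed points.
\end{prop}
\begin{proof}
Trivialize $L$ locally and let $f=(f_0,\dots,f_n)$ be a local frame of
$\ol\cA$, so that $\phi_+(x,y,\lambda)=(x,\lambda f(x,y))$. By
Proposition~\ref{p:aff}, $f$ and its $n$ derivatives in $y$ are linearly
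independent. Hence the map $\Sc\to\Proj(\cV)$ given by $(x,y)\mapsto(x,[f])$ is
a local biholomorphism. On the diagonal it is a section of $\Proj(\cV)\to S$,
so by $(*)$ we can shrink $\Sc$ to make it an open embedding. Then $\phi_+$ and
$\phi_-=\rho\circ\phi_+\circ\rho$ are open embeddings.

Given a hermitian metric on $\cV$, the positive function $|\phi_+|\,|\phi_-|$
is $\rho$-invariant and independent of $\lambda$. Rescale the metric so that
this function is $2$ on the diagonal, and shrink $\Sc$ so that it exceeds $1$.
Then the open unit ball bundle $U$ satisfies~\eqref{eq:U}.

If two points of $Z$ do not both lie in $Z_+$ or both in $Z_-$, then one lies
in $U$ and the other in $\ol U$. These open sets are disjoint in $Z$
by~\eqref{eq:U}, so $Z$ is Hausdorff. The action is holomorphic and $\rho$ is
antiholomorphic by definition. A fixed point of $\rho$ would lie in $Z_+\cap
Z_-=P$, and would have $y=\bar x$ and $|\lambda|^2=-1$, which is impossible.
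\end{proof}

\section{Details of the proof}\label{s:detail}

\subsection{The twistor space to second order}

Fix $s\in S$ and choose a basis $\ell_0,\dots,\ell_n$ of $\cA_{\bar s}$ with
$\ell_0(s)\neq0$ and $\ell_a(s)=0$ for $a\geq1$. Since the $1$-jets of these
sections at $s$ are independent, the ratios $x^a=\ell_a/\ell_0$ are holomorphic
coordinates on $S$ centred at $s$. We use these coordinates, the frame $\ell_0$
of $L$, and their conjugates on $\ol S$. We write $O_3$ for
$O((|x|+|y|)^3)$.

\begin{lemma}\label{l:normal}
\textup{(i)} Near $\bar s$, the bundle $\cA$ has a holomorphic frame
$g=(g_0,\dots,g_n)$ with $g(x,y)=(1,x)+O_3$ and $g(x,0)=(1,x)$.

\textup{(ii)} At $s$, we have $D_X=\partial_X+\abrack{X,\beta+\bar\beta}^c$,
where $\beta=(D\ell_0/\ell_0)(s)$.
\end{lemma}
\begin{proof}
Let $g_k(\cdot,y)$ be the affine section along the leaf $y$ which has the same
$1$-jet at $x=0$ as $\ell_k$. Then $g(x,y)-(1,x)$ vanishes on $x=0$ together
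with its first $x$-derivatives. By uniqueness it also vanishes on $y=0$. It is
therefore $O(|x|^2|y|)$, which proves~(i).

Both $\ell_0$ and $x^c\ell_0$ satisfy~\eqref{eq:aff} at $s$. By the Leibniz
rule, the Christoffel symbols of $D$ at $s$ are
$\Gamma^c_{ab}=\beta_a\delta^c_b+\beta_b\delta^c_a$. A torsion-free complex
connection has no Christoffel symbols other than these and their conjugates,
which proves~(ii).
\end{proof}

The conjugate frame of $\ol\cA$ is $f(x,y)=\ol{g(\bar y,\bar x)}=(1,y)+O_3$.
These frames give fibre coordinates $v_0,\dots,v_n$ on $\cV$ and
$w_0,\dots,w_n$ on $\ol\cV$, in which $\phi_+$ is $v=\lambda f$ and $\phi_-$ is
$w=\lambda^{-1}g$. We group the coordinates on $Z_+$ and $Z_-$ as follows:
\[
\zeta=v_0,\quad\xi=(x,v_1,\dots,v_n);\qquad
\tilde\zeta=w_0,\quad\tilde\xi=(w_1,\dots,w_n,y).
\]
Then $u_s$ is given by $\xi=0$ in the first chart and by $\tilde\xi=0$ in the
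second, and $\rho$ is given exactly by~\eqref{eq:rho}.

\begin{prop}\label{p:osc}
Locally uniformly in $\zeta\neq0$, the two charts are related near $u_s$ by
\begin{equation}\label{eq:osc}
\tilde\zeta=1/\zeta+O(|\xi|^3),\qquad\tilde\xi=\xi/\zeta+O(|\xi|^3).
\end{equation}
In particular $u_s$ is a real twistor line.
\end{prop}
\begin{proof}
Locally uniformly in $\lambda\neq0$, the point $(x,y,\lambda)$ of $P$ has
coordinates
\[
(\zeta,\xi)=(\lambda,\,x,\,\lambda y)+O_3,\qquad
(\tilde\zeta,\tilde\xi)=(1/\lambda,\,x/\lambda,\,y)+O_3.
\]
Since $|\xi|$ is comparable to $|x|+|y|$, this gives~\eqref{eq:osc}. The normal
bundle of $u_s$ thus has the same transition function as that of a line in the
model~\eqref{eq:model}, so it is $\cO(1)\tp\C^{2n}$.
\end{proof}

\subsection{The quaternionic manifold to first order}

We now have the quaternionic manifold $M$ of real twistor lines. The lines
$u_s$ are disjoint and vary smoothly, so they define a smooth injection $S\to
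M$, and we also write $s$ for the image of $s$.

\begin{prop}\label{p:chart}
There is a chart $q=(q',q'')$ of $M$, centred at $s$ and with values in
$\C^n\oplus\C^n$, in which\textup:
\begin{enumerate}
\item[(i)] the map $S\to M$ is $x\mapsto(x,0)$\textup;
\item[(ii)] the circle acts by $t\cdot(q',q'')=(q',tq'')$\textup;
\item[(iii)] $\qs$ has a smooth frame equal to $(i,j,ij)+O(|q|^2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a small $\varepsilon>0$. For $m$ near $s$, the part of $u_m$ in
$\{|\zeta|<2,\ |\xi|<\varepsilon\}$ is a graph $\xi=\Xi(m,\zeta)$, where $\Xi$
is smooth, is holomorphic in $\zeta$, and vanishes for $m=s$. The derivative of
$\Xi(\cdot,\zeta)$ is the isomorphism~\eqref{eq:iso}. Hence $q=\Xi(m,0)$ is a
chart, and we regard $\Xi$ as a function of $(q,\zeta)$. The line of a point
$x\in S$ passes through the origin of $\cV_x$, which gives~(i). The circle acts
on $Z_+$ by $(\zeta,\xi',\xi'')\mapsto(t\zeta,\xi',t\xi'')$, which gives~(ii).

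By~\eqref{eq:rho} and~\eqref{eq:osc}, for $|\zeta|=1$ the real structure is
given within the first chart by
$\rho(\zeta,\xi)=(-\zeta,-\zeta j\xi)+O(|\xi|^3)$. As $u_m$ is real and
$\Xi=O(|q|)$, we get
\[
\Xi(q,-\zeta)=-\zeta j\,\Xi(q,\zeta)+O(|q|^3)\qquad(|\zeta|=1).
\]
The second order Taylor polynomial of $\Xi$ in the real variable $q$ is
holomorphic in $\zeta$, so it has the form $\sum_{k\geq0}T_k(q)\zeta^k$, with
$T_0(q)=q$. It satisfies the last equation with no error term. Since $j$ is
antilinear, this says that
\[
\sum_{k\geq0}(-\zeta)^k\,T_k=-\sum_{k\geq0}\zeta^{1-k}jT_k\qquad(|\zeta|=1).
\]
Comparing coefficients gives $T_1=jq$, and $T_k=0$ for $k\geq2$. Thus
$\Xi=q+\zeta jq+O(|q|^3)$, and by Taylor's theorem
$\partial_q\Xi=\id+\zeta j+O(|q|^2)$. The complex structure on $T_mM$ defined
by the point $\zeta$ of $u_m$ is therefore
\begin{equation}\label{eq:I}
(\partial_q\Xi)^{-1}\,i\,\partial_q\Xi
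=(\id+\zeta j)^{-1}\,i\,(\id+\zeta j)+O(|q|^2).
\end{equation}
The leading term is $i$ for $\zeta=0$ and $i\zeta j$ for $|\zeta|=1$. Taking
$\zeta=0,-i,1$ gives~(iii).
\end{proof}

\subsection{The fixed submanifold}

The union $Z_S$ of the lines $u_s$ meets $Z_+$ in the smooth line bundle $K\to
S$, and meets $Z_-$ in $\ol K$. So it is a closed submanifold of $Z$, fibred
over $S$.

\begin{prop}\label{p:S}
The map $S\to M$ is an embedding onto a component of the fixed point set. It is
totally complex and induces $\Pi_c$.
\end{prop}
\begin{proof}
A compact family of twistor lines meets $Z_S$ in a compact set, so the
injection $S\to M$ is proper. By Proposition~\ref{p:chart}(i) it is an
immersion, hence a closed embedding. By~(ii) its image is open in the fixed
point set, so it is a component.

The zero section of $\cV$ defines a section of $\qs|_S$, which in our chart
equals $i$ at $s$. This restricts to $J$ on $T_sS=\C^n\oplus0$. The nonzero
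elements of $\qs_s$ anticommuting with it are complex multiples of $j$, and map
$T_sS$ onto $N_sS=0\oplus\C^n$. So $S$ is totally complex.

Write a quaternionic connection in the chart as $\qD_X=\partial_X+\Gamma_X$.
The frame in~(iii) has zero derivative at $s$, so
$[\Gamma_X,\qs_s]\sub\qs_s$. Hence $\Gamma$ has the form~\eqref{eq:quat} at
$s$, with $(J_1,J_2,J_3)=(i,j,ij)$. For $X,Y\in T_sS$, the terms with $k=2,3$
lie in $N_sS$, and the others add up to $\abrack{X,\gamma}^c(Y)$. By~(i), the
projection of $\qD$ to $S$ is thus $\partial_X+\abrack{X,\gamma}^c$ at $s$, in
the coordinates $x$. By Lemma~\ref{l:normal}(ii), it differs from $D$ at $s$ by
$\abrack{\cdot,\eta}^c$ for some $\eta\in T_s^*S$. Now $s$ was arbitrary, and
$\eta$ is determined by the trace of the difference, so it is a smooth
$1$-form. Hence the projection belongs to $\Pi_c$. Every $1$-form on $S$
extends to $M$, so by adding tensors~\eqref{eq:quat} to $\qD$ we obtain all of
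$\Pi_c$.
\end{proof}

\begin{prop}\label{p:tube}
An invariant neighbourhood of $S$ in $M$ has an open subset of $Z$ as its
twistor space, and is equivariantly diffeomorphic to a neighbourhood of the
zero section in $T^{0,1}S\tp\ol L{}^*\tp L$.
\end{prop}
\begin{proof}
The local diffeomorphism $F\to Z$ maps $F|_S$ diffeomorphically onto $Z_S$. By
$(*)$, and compactness of the lines and of $S^1$, it identifies $F|_{M'}$ with
an open set $Z'\sub Z$ for some invariant neighbourhood $M'$ of $S$. Let
$\pi\colon Z'\to M'$ be the twistor projection, which is equivariant.

Choose a smooth complex subbundle $N\sub\cV$ complementary to $K$. On the zero
section, $\pi$ is the inclusion of $S$ and $\ker d\pi=K$. So by $(*)$, $\pi$
maps an invariant neighbourhood of the zero section of $N$ diffeomorphically
onto a neighbourhood of $S$.

Finally, $K_s\sub\Hom(\ol\cA_s,L_s)$ is the annihilator of the sections which
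vanish at $\bar s$. By Proposition~\ref{p:aff}, these form a copy of
$(T^{0,1}_sS)^*\tp\ol L_{\bar s}$. Hence $N\cong\cV/K\cong T^{0,1}S\tp\ol
L{}^*\tp L$.
\end{proof}

Theorem~\ref{main} is now proved.

\section{An application to compatible complex structures}\label{s:app}

Suppose that $n>1$ and that the curvature of $D$ itself has type $(1,1)$. Then
$r_{ab}=0$, as one sees by taking traces of the formula for $R_{ab}{}^c{}_d$
in the proof of Proposition~\ref{p:aff}. So the sections of $L$ which are
parallel along the leaves form a holomorphic line subbundle of $\cA$. The
annihilator of its conjugate is a holomorphic complement $N$ to $K$ in $\cV$.
Using this $N$ in the proof of Proposition~\ref{p:tube}, we obtain an
integrable section $J_D$ of $\qs$ near $S$. This complex structure was
introduced by Bor\'owka~\cite{BorCQ}, and by~\cite{AMP} it is preserved by a
unique quaternionic connection $\qD$. The last remark of the arXiv version
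of~\cite{BorCQ} raises the problem of showing that $\qD$ restricts to $D$,
which is proved there in the quaternionic K\"ahler case.

\begin{prop}
For all vector fields $X,Y$ on $S$, we have $\qD_XY=D_XY$.
\end{prop}
\begin{proof}
Given $s\in S$, choose $\ell_0$ parallel along its leaf. Then $\beta=0$ in
Lemma~\ref{l:normal}, so $D_X=\partial_X$ at $s$. The line subbundle of $\cA$
is spanned by $g_0+\sum_ac_a(y)g_a$ with $c_a(0)=0$, so $N$ has equation
$\zeta=-\sum_a\ol{c_a(\bar x)}\,v_a=O(|\xi|^2)$. Thus $u_m$ meets $N$ at a
point with $\zeta=O(|q|^2)$, and~\eqref{eq:I} gives $J_D=i+O(|q|^2)$. At $s$,
the Christoffel symbols of $\qD$ have the form~\eqref{eq:quat}, and
$\qD J_D=0$ becomes
\[
0=[\Gamma_X,J_1]=\gamma(J_2X)J_3-\gamma(J_3X)J_2\qquad(X\in T_sM).
\]
Hence $\gamma=0$, and $\qD_X=\partial_X$ at $s$ as well.
\end{proof}

\end{document}
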